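# Private Linear Sketches at the Price of the Gaussian Mechanism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao et al. make Count-Min and CountSketch ρ-zCDP by adding Gaussian noise at initialization. Their uniform additional error is $O(\sqrt{\log(1/\beta)\log(1/(\gamma\beta))/\rho})$. We reduce it to the optimal $O(\sqrt{\log(1/(\gamma\beta))/\rho})$, with the same asymptotic space and time. For pointwise and one-sided estimation under add/remove privacy, we come within a factor $1+\eta$ of the best error of any zCDP mechanism, for any fixed $\eta>0$. The median estimator analysed by Pagh and Thorup provably misses this optimum.

## 1. Previous results and what is new

A stream of insertions and deletions defines a frequency vector $f\in\mathbb Z^U$, with $N=\|f\|_1$. One-sided statements assume $f\ge0$. Neighbouring databases differ by adding or removing one item, or by replacing one item; we treat both relations. A mechanism is ρ-zCDP if its output laws on neighbours satisfy $D_\alpha(P\|Q)\le\rho\alpha$ for all $\alpha>1$.

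Fix $\gamma,\beta\in(0,1/4)$ and write
$$L=\ln(1/\beta),\qquad \Lambda=\ln(1/(\gamma\beta)).$$
Let $\hat f$ be the private estimate and $\tilde f$ the estimate of the same sketch without noise. Let $f_{-b}$ be $f$ with its $b$ largest-magnitude entries zeroed. We study three guarantees, each with an additive error $E$.

* **(U) Uniform.** With probability $1-\beta$, $\sup_x|\hat f(x)-\tilde f(x)|\le E$.
* **(O) One-sided.** With probability $1-\beta$, no item is underestimated. For each $x$, with probability $1-\beta$, its estimate is at most $f(x)+\gamma N+E$.
* **(P) Pointwise.** For each $x$, with probability $1-\beta$, $|\hat f(x)-f(x)|\le\gamma N+E$.

### Best previous results

Zhao et al. [1, Theorems 3.1 and 3.2] obtain these guarantees with $O(L/\gamma)$ counters and $E=O(\sqrt{L\Lambda/\rho})$.

Pagh and Thorup [2] analyse CountSketch with $k$ rows, width $w$ and noise of standard deviation $\sigma$. For $a\in[0,1]$ they prove
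$$\Pr\left[|\hat f(x)-f(x)|>a\max\{\|f_{-w}\|_2/\sqrt w,\ \sigma\}\right]\le 2e^{-\Omega(a^2k)}.$$
This gives (P) with $E=O(\sqrt{L/\rho})$. It does not give (U), and deriving (O) by a union bound over the universe introduces $\log U$ in space and error. Kacham et al. [3] derandomize this result. The private Misra–Gries sketch of Lebeda and Tětek [4] does not support deletions.

These are the best results I know for this problem. The survey is from memory.

### New results

The table shows the leading term of $E\sqrt\rho$ under add/remove privacy, as $\gamma,\beta\to0$ with ρ bounded. All upper bounds use $O(L/\gamma)$ counters for fixed $\eta>0$.

| | Best previous | Theorem 1 | Lower bound (§4) |
|---|---|---|---|
| (U) | $O(\sqrt{L\Lambda})$ [1] | $(1+\eta)\sqrt{\Lambda+L}$ | $\frac12(\sqrt\Lambda+\sqrt L)$ |
| (O) | $O(\sqrt{L\Lambda})$ [1] | $(1+\eta)(\sqrt\Lambda+\sqrt L)$ | $\sqrt\Lambda+\sqrt L$ |
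| (P) | $O(\sqrt L)$ [2] | $(1+\eta)\sqrt L$ | $\sqrt L$ |

Under replacement, the relation used in [1], only constants change. Thus (U) and (O) improve by a factor $\Theta(\sqrt{\log(1/\beta)})$ under either relation.

We change the algorithm in two ways: items are first hashed to short fingerprints, and queries use a trimmed mean. Section 5 shows that a better analysis of the old algorithms would not suffice. Their error in (U) is $\Omega(L/\sqrt\rho)$, and the median's constant in (P) is at least $\sqrt{\pi/2}$.

Fingerprinting and trimmed means are standard tools, and the clipping arguments in Lemma 4 follow the robust mean estimation literature [5]. The key step here is to show that a lightly trimmed mean transmits essentially only the *average* of the row noises, whatever the data.

## 2. The sketch and the main theorem

Given $\eta>0$, choose an integer $K\ge4$ with
$$4\ln(eK)\le\eta^2(K-2).\tag{1}$$
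For small η one can take $K=O(\eta^{-2}\log(1/\eta))$. The choice $K=4$ works for $\eta=2.2$. Set
$$t=\lceil\ln(8/\beta)\rceil,\quad k=Kt,\quad m=k-2t,\quad w=\lceil17/\gamma\rceil,\quad M=\lceil Kwe^t\rceil .$$

**Hashing.** As in [1], hash functions are independent and fully random. Draw a fingerprint map $\phi:[U]\to[M]$ and maps $h_1,\dots,h_k:[M]\to[w]$. The *signed* sketch also draws $g_0:[U]\to\{\pm1\}$ and $g_1,\dots,g_k:[M]\to\{\pm1\}$. In the *unsigned* sketch all signs are $+1$. Put
$$\xi_r(x)=g_0(x)\,g_r(\phi(x)).$$

**Initialization.** Fill a $k\times w$ table $C$ with independent $\mathcal N(0,ks^2)$ variables. Here $s^2=\kappa/(2\rho)$, where

* $\kappa=1$ under add/remove;
* $\kappa=2$ under replacement, for the unsigned sketch;
* $\kappa=4$ under replacement, for the signed sketch.

In the first two cases, $s^2$ is exactly the variance that the Gaussian mechanism adds to each entry of the uncompressed histogram.

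**Update.** To add $c\in\{\pm1\}$ to $f(x)$, add $c\,\xi_r(x)$ to $C[r,h_r(\phi(x))]$ in every row $r$.

**Query.** For $v\in\mathbb R^k$, let $T(v)$ be the average of the $m$ entries left after discarding the $t$ largest and the $t$ smallest. Return
$$\hat f(x)=T\big((\xi_r(x)\,C[r,h_r(\phi(x))])_{r\le k}\big).$$

Finally, define
$$B(\lambda)=(1+\eta)s\sqrt{2\lambda}=(1+\eta)\sqrt{\kappa\lambda/\rho}.$$

**Theorem 1.** Both sketches use $O(KL/\gamma)$ counters and $O(KL)$ time per update or query. Releasing the final table and the hash functions is ρ-zCDP, regardless of the number of subsequent queries. Moreover:

**(a) Coupling.** Fix any hash functions and any $x$. There is a variable $G_x\sim\mathcal N(0,s^2)$, not depending on $f$, such that for all $\lambda\ge t$,
$$\Pr\Big[\sup_f|\hat f(x)-\tilde f(x)-G_x|>\eta s\sqrt{2\lambda}\Big]\le e^{-\lambda}.$$

**(b) Uniform error.** For any fixed hash functions, with probability at least $1-\beta/4$,
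$$\sup_f\sup_x|\hat f(x)-\tilde f(x)|\le E_*:=B(t+\ln M).$$

**(c) Noise-free accuracy.** For each $x$, $|\tilde f(x)-f(x)|\le\gamma N$ with probability at least $1-\beta/4$. For the unsigned sketch and $f\ge0$, always $\tilde f\ge f$.

**(d) Pointwise error.** (P) holds with $E=B(t)$. For the signed sketch, $\hat f(x)$ is unbiased, and $\gamma N$ may be replaced by
$$47\,\|f_{-b}\|_2\sqrt{t/(kw)},\qquad b=\lfloor w/(16K)\rfloor .$$

**(e) One-sided error.** For the unsigned sketch, let $\bar C$ be the average of all counters, computed once at release. The estimator
$$\hat f^+(x)=\max\{\hat f(x),\bar C\}+B(t+\ln w)$$
satisfies (O) with $E=B(t+\ln w)+B(t)$.

The upper bounds in the table follow because
$$t=L+O(1),\qquad t+\ln w=\Lambda+O(1),\qquad t+\ln M=\Lambda+L+O(\log K).$$
In particular, the unsigned estimator $\hat f+E_*$ satisfies every conclusion of [1, Theorem 3.1], and the signed estimator $\hat f$ satisfies every conclusion of [1, Theorem 3.2], with $E_*=O(\sqrt{\Lambda/\rho})$ in place of their $E$.

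## 3. Proof of Theorem 1

We use $e^{-t}\le\beta/8$ and the standard bound $\Pr[|\mathcal N(0,1)|>u]\le e^{-u^2/2}$. The function $T$ is odd and satisfies $T(v+c\mathbf 1)=T(v)+c$.

### 3.1 The effect of noise

For $z\in\mathbb R^k$, let $\bar z$ be its average and $z_S$ its average over $S\subseteq[k]$. Define
$$D(z)=\max_{|S|=m}|z_S|,\qquad R(z)=\max_{|S|=m}|z_S-\bar z|.$$

**Lemma 2.** For all $v,z\in\mathbb R^k$,
$$|T(v+z)-T(v)|\le D(z),\qquad |T(v+z)-T(v)-\bar z|\le R(z).$$

*Proof.* Split $[0,1]$ at the finitely many points where two non-identical functions $u\mapsto v_r+uz_r$ cross. On each piece, one ordering sorts the coordinates of $v+uz$. There the continuous function $u\mapsto T(v+uz)$ is affine with slope $z_S$, where $S$ is the set of retained coordinates. Integrating shows that $T(v+z)-T(v)$ is a convex combination of numbers $z_S$ with $|S|=m$. ∎

**Lemma 3.** Let $z$ have independent $\mathcal N(0,ks^2)$ entries. Then $\bar z\sim\mathcal N(0,s^2)$, and for $\lambda\ge t$,
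$$\Pr[R(z)>\eta s\sqrt{2\lambda}]\le e^{-\lambda},\qquad \Pr[D(z)>B(\lambda)]\le2e^{-\lambda}.$$

*Proof.* The law of $\bar z$ is immediate. For fixed $S$ of size $m$, the variable $z_S-\bar z$ is a centred Gaussian with variance
$$ks^2\Big(\frac1m-\frac1k\Big)=\frac{2s^2}{K-2}.$$
There are $\binom k{2t}\le(eK/2)^{2t}\le(eK/2)^{2\lambda}$ such sets. A union bound and (1) give
$$\Pr[R(z)>\eta s\sqrt{2\lambda}]\le(eK/2)^{2\lambda}e^{-\eta^2(K-2)\lambda/2}\le(eK/2)^{2\lambda}(eK)^{-2\lambda}=4^{-\lambda}.$$
The second claim follows from $D(z)\le|\bar z|+R(z)$ and $\Pr[|\bar z|>s\sqrt{2\lambda}]\le e^{-\lambda}$. ∎

### 3.2 The effect of collisions

Fix $f$ and $x$. Put $u_0=\phi(x)$ and $F(u)=\sum_{y:\phi(y)=u}g_0(y)f(y)$, so that $\|F\|_1\le N$. Define
$$\Delta_0=g_0(x)\sum_{\substack{y\ne x\\ \phi(y)=u_0}}g_0(y)f(y),\qquad
\Delta_r=\xi_r(x)\sum_{\substack{u\ne u_0\\ h_r(u)=h_r(u_0)}}g_r(u)F(u).$$
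The noise-free estimate in row $r$ is $f(x)+\Delta_0+\Delta_r$. With $\Delta=(\Delta_1,\dots,\Delta_k)$,
$$\tilde f(x)-f(x)=\Delta_0+T(\Delta).\tag{2}$$
Given $\phi$ and $g_0$, the entries of Δ are independent.

**Lemma 4.**

(i) For either sketch, $|\tilde f(x)-f(x)|\le17N/w$ except with probability $2e^{-t}$.

(ii) For the signed sketch, $|\tilde f(x)-f(x)|\le47\|f_{-b}\|_2/\sqrt{Kw}$ except with probability $4e^{-t}$.

*Proof.* If $X_r\in[0,1]$ are independent and $\sum_r\mathbb EX_r\le t/8$, then $8^{X_r}\le1+7X_r$ gives
$$\Pr\Big[\sum_rX_r\ge t\Big]\le8^{-t}e^{7t/8}\le e^{-t}.\tag{3}$$
Also, if fewer than $t$ entries of a vector have magnitude at least θ, then $T$ discards all of those entries.

(i) Assume $N>0$, since otherwise the claim is trivial. As $\mathbb E|\Delta_0|\le N/M$, Markov's inequality gives $|\Delta_0|\le N/w$ except with probability $w/M\le e^{-t}$.

Condition on $\phi,g_0$. Then $\mathbb E|\Delta_r|\le N/w$. Apply (3) to $X_r=\min\{|\Delta_r|/\theta,1\}$ with $\theta=8KN/w$. Except with probability $e^{-t}$, we have $\sum X_r<t$. Every retained entry then satisfies $|\Delta_r|=\theta X_r$, so
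$$|T(\Delta)|\le\frac{\theta t}m=\frac{\theta}{K-2}\le\frac{16N}w.$$
Now use (2).

(ii) It suffices to prove the bound with any positive $\tau\ge\|f_{-b}\|_2$ in place of $\|f_{-b}\|_2$. A zero tail is then handled by letting $\tau\downarrow0$.

Let $H$ index the $b$ largest-magnitude entries of $f$, and define $F'$ like $F$ but from $f_{-b}$. Expanding the square and using independence of the signs,
$$\mathbb E\|F'\|_2^2\le\tau^2,\qquad
\operatorname{Var}\|F'\|_2^2=\frac4M\sum_{y<y'}f_{-b}(y)^2f_{-b}(y')^2\le\frac{2\tau^4}M.$$
Consider three bad events.

* Some item of $H\setminus\{x\}$ has fingerprint $u_0$. This has probability at most $b/M$.
* $\|F'\|_2^2>2\tau^2$. By Chebyshev's inequality this has probability at most $2/M$.
* The items outside $H$ contribute more than $\tau/\sqrt{Kw}$ in magnitude to $\Delta_0$. Their contribution has second moment at most $\tau^2/M$, so this has probability at most $Kw/M$.

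The total is at most $2Kw/M\le2e^{-t}$. Condition on $\phi,g_0$ for which none occurs. Then $|\Delta_0|\le\tau/\sqrt{Kw}$.

Put $\theta=\tau\sqrt{32K/w}$, and let $c_r$ be $\Delta_r/\theta$ clipped to $[-1,1]$. The $c_r$ are independent, and they are symmetric because of the sign $g_r(u_0)$.

In row $r$, the fingerprint $u_0$ collides with a member of $\phi(H)\setminus\{u_0\}$ with probability at most $b/w$. Otherwise $\Delta_r$ equals the same expression with $F'$ in place of $F$, and that expression has second moment at most $2\tau^2/w$. Hence
$$\mathbb Ec_r^2\le\frac bw+\frac{2\tau^2}{w\theta^2}\le\frac1{8K}.$$
By (3), $\sum c_r^2<t$ except with probability $e^{-t}$. Since $e^c\le1+c+c^2$ on $[-1,1]$, we also have
$$\Pr\Big[\Big|\sum_rc_r\Big|\ge2t\Big]\le2e^{t/8-2t}\le e^{-t}.$$
Outside these two events, no retained entry is clipped. The $2t$ discarded $c_r$ have total magnitude at most $2t$. Therefore
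$$|T(\Delta)|\le\frac{4t\theta}m\le\frac{8\theta}K\le\frac{46\tau}{\sqrt{Kw}},$$
and (2) completes the proof. ∎

### 3.3 Completing the proof

**Resources and privacy.** The space and update bounds are immediate. The trimmed mean takes $O(k)$ time by linear-time selection.

Fix the hash functions. Adding or removing an item changes one counter per row by 1. A replacement changes either two counters in a row by 1 each, or one counter by at most 2. In the unsigned sketch, the latter change is 0. So the table has squared $\ell_2$-sensitivity at most $\kappa k$. (The opposite-sign collision is why we use $\kappa=4$ for the signed sketch, where [1] uses 2.)

Adding Gaussian noise of variance $\sigma^2$ to a function of squared sensitivity $V$ is $V/(2\sigma^2)$-zCDP [6]. Here this equals $\kappa k/(2ks^2)=\rho$. The hash functions are independent of the data, and queries are post-processing.

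**(a)** Let $z_r(x)$ be $\xi_r(x)$ times the initial noise in cell $(r,h_r(\phi(x)))$. For fixed hash functions, $z(x)$ has independent $\mathcal N(0,ks^2)$ entries and does not depend on $f$. If $v$ is the vector of noise-free row estimates, then $\tilde f(x)=T(v)$ and $\hat f(x)=T(v+z(x))$. Apply Lemmas 2 and 3, with $G_x$ the average of $z(x)$. Lemma 2 also gives
$$|\hat f(x)-\tilde f(x)|\le D(z(x))\quad\text{for all }f.\tag{4}$$

**(b)** Up to a global sign, $z(x)$ is determined by $\phi(x)$. So there are at most $M$ distinct variables $D(z(x))$. By Lemma 3, all are at most $B(t+\ln M)$ except with probability $2e^{-t}\le\beta/4$. Apply (4).

**(c)** Use Lemma 4(i) and $17/w\le\gamma$. In the unsigned sketch with $f\ge0$, all of $\Delta_0,\dots,\Delta_k$ are nonnegative, so (2) gives $\tilde f\ge f$.

**(d)** Combine Lemma 4, (4), and Lemma 3 with $\lambda=t$. The failure probability is at most $4e^{-t}$ for the $\gamma N$ bound and $6e^{-t}$ for the tail bound.

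For unbiasedness, note that
$$\hat f(x)-f(x)=\Delta_0+T(\Delta+z(x)).$$
Flipping the single sign $g_0(x)$ preserves the law of the randomness and negates $\Delta_0$, Δ and $z(x)$. The error is therefore symmetric. It is integrable, so its mean is zero.

**(e)** Each noise-free row sums to $N$. Hence $\bar C=N/w+\zeta$ with $\zeta\sim\mathcal N(0,s^2/w)$, and $|\zeta|\le B(t)$ except with probability $e^{-t}$. When $|\zeta|\le B(t)$, no item with $f(x)\le N/w$ is underestimated by $\hat f^+$.

At most $w$ items have $f(x)>N/w$. Except with probability $2e^{-t}$, all of them satisfy $D(z(x))\le B(t+\ln w)$. Then (4) and (c) give $\hat f^+(x)\ge\tilde f(x)\ge f(x)$ for these items too. The total failure probability is at most $3e^{-t}\le\beta$.

For a fixed $x$, both $\hat f(x)$ and $\bar C$ are at most $f(x)+\gamma N+B(t)$, except with probability $5e^{-t}\le\beta$. This gives the upper bound in (O). ∎

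## 4. Lower bounds for all mechanisms

The following bounds place no restriction on space or on the form of the mechanism. They use the packing method [6, 7]. Put
$$\ell(p)=\sqrt{\ln(1/p)}-\sqrt{\ln2}.$$

**Lemma 5.** Let $P_0,\dots,P_d$ be the output laws of a ρ-zCDP mechanism along a path of neighbouring databases. If $P_0(A)\le p_0<1/2$ and $P_d(A^c)\le p_1<1/2$, then
$$(d+1)\sqrt\rho\ge\ell(p_0)+\ell(p_1).$$

*Proof.* For neighbouring laws $P,Q$ and any event $W$, Hölder's inequality gives
$$P(W)\le\big(e^{\rho\alpha}Q(W)\big)^{(\alpha-1)/\alpha}.$$
With $p=\ln(1/P(W))$ and $q=\ln(1/Q(W))$, this reads $q\le\rho\alpha+\frac\alpha{\alpha-1}p$. Taking the infimum over $\alpha>1$ gives $\sqrt q\le\sqrt p+\sqrt\rho$. So $\sqrt{\ln(1/P_i(W))}$ changes by at most $\sqrt\rho$ per step.

Let $j\ge1$ be the first index with $P_j(A)\ge1/2$. Using $A$ between indices $0$ and $j$ gives $j\sqrt\rho\ge\ell(p_0)$. Using $A^c$ between $j-1$ and $d$ gives $(d-j+1)\sqrt\rho\ge\ell(p_1)$. Add the two inequalities. ∎

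**Theorem 6.** Consider a ρ-zCDP mechanism under either neighbour relation, and let $E\ge0$.

(a) If it satisfies (P) on all databases and $U\ge2$, then
$$E\ge(1-2\gamma)\Big(\frac{\ell(\beta)}{\sqrt\rho}-1\Big).$$

(b) If it satisfies (O) on all databases, then for every integer $1\le n<\min\{U,1/\gamma\}$,
$$E\ge(1-\gamma n)\Big(\frac{\ell(\beta/n)+\ell(2\beta)}{\sqrt\rho}-2\Big).$$

*Proof.* (a) Let $d=\lfloor2E/(1-2\gamma)\rfloor+1$, so that $\gamma d+E<d/2$. Start from the empty database, or from $d$ copies of item 2 under replacement. In $d$ steps, move to $d$ copies of item 1. The event $A=\{\hat f(1)>d/2\}$ satisfies Lemma 5 with $p_0=p_1=\beta$. Conclude using $d+1\le2E/(1-2\gamma)+2$.

(b) Let $d=\lfloor E/(1-\gamma n)\rfloor+1$, so that $\gamma nd+E<d$. Let $f$ contain $d$ copies of each of the items $1,\dots,n$. Obtain $f^{(i)}$ by removing the copies of $i$, or by replacing them with item $n+1$. Define
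$$A_i=\{\hat f(i)<d,\ \text{and }\hat f(j)\ge d\text{ for all }j\in[n]\setminus\{i\}\}.$$
These events are disjoint, and on input $f$ each implies an underestimate. So some $i$ has $P_f(A_i)\le\beta/n$. On input $f^{(i)}$, the two parts of (O) give $P_{f^{(i)}}(A_i^c)\le2\beta$. Apply Lemma 5 to the $d$-step path from $f$ to $f^{(i)}$, and use $d+1\le E/(1-\gamma n)+2$. ∎

**The table's bounds for (P) and (O).** Let $\gamma,\beta\to0$, with ρ bounded and $U\ge1/\gamma$. Take $n=\lfloor1/(\gamma\ln(1/\gamma))\rfloor$. Then $\gamma n\to0$ and $\ln(n/\beta)=(1-o(1))\Lambda$. Theorem 6 gives, respectively,
$$E\ge(1-o(1))\sqrt{L/\rho}\qquad\text{and}\qquad E\ge(1-o(1))\frac{\sqrt\Lambda+\sqrt L}{\sqrt\rho}.$$

**The table's bound for (U).** Let $\tilde f$ be *any* estimator with the Count-Min guarantee: it never underestimates, and it exceeds $f(x)+\gamma N$ with probability at most β. If a private $\hat f$ satisfies (U) relative to $\tilde f$, then $\hat f+E$ satisfies (O) with error $2E$ and failure probability $2\beta$. Hence
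$$E\ge\Big(\frac12-o(1)\Big)\frac{\sqrt\Lambda+\sqrt L}{\sqrt\rho}.$$

The same bound holds for signed sketches of width at least $1/\gamma$ when privacy and (U) hold for every fixed choice of hash functions, as in Theorem 1. Fix hash functions under which $n+1$ items share no counter. On databases supported on these items, $\tilde f$ is exact on them, so the same reduction applies to this smaller universe.

## 5. The earlier estimators cannot match Theorem 1

**Proposition 7.** Consider the sketches of [1, 2], with an odd number $k$ of rows, width $w\ge2$, and noise variance $ks^2$.

(a) For both the minimum and the median, there is a sequence of databases, chosen independently of the hash functions, along which $\hat f(x)-\tilde f(x)$ converges in law to $\mathcal N(0,ks^2)$, apart from Count-Min's fixed offset.

(b) On the empty database, the median satisfies, for all $a\ge0$,
$$\Pr[\hat f(x)>a]\ge\frac1{2(k+1)}\exp\Big(-\frac{(k+1)a^2}{\pi ks^2}\Big).$$

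*Proof.* (a) We adapt the idea of [1, Appendix E]. Use the universe $\{0,\dots,n\}$, with $x=0$, $f(0)=0$ and $f(y)=n3^y$ for $y\ge1$. The noise-free estimate in row $r$ is $n\sum_ya_{r,y}3^y$, where $a_{r,y}\in\{0,\pm1\}$ is nonzero exactly when $y$ collides with $x$ in that row.

As $n\to\infty$, the $k$ collision sets are distinct with probability tending to 1. By uniqueness of balanced ternary expansions, the row estimates are then at least $n$ apart. With probability tending to 1, the noise preserves their order. The output then changes by the noise of a single row, selected independently of the noise.

(b) Put $j=(k+1)/2$, $u=a/(s\sqrt k)$ and $p=\Pr[\mathcal N(0,1)>u]$. The square $[-u,u]^2$ has Gaussian measure at most that of the centred disc of equal area. This gives Pólya's inequality $(1-2p)^2\le1-e^{-2u^2/\pi}$, that is, $4p(1-p)\ge e^{-2u^2/\pi}$. Therefore
$$\Pr[\hat f(x)>a]\ge\binom kjp^j(1-p)^{j-1}\ge\frac{2^k}{k+1}\,4^{-j}e^{-2ju^2/\pi},$$
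which is the stated bound. ∎

Now take $k=\Theta(L)$ and let $\beta\to0$. By (a), the earlier estimators need $E=\Omega(s\sqrt{kL})=\Omega(L/\sqrt\rho)$ in (U). For $\beta\le\gamma$, Theorem 1 achieves $O(\sqrt{L/\rho})$.

By (b) with $s^2=1/(2\rho)$, the median needs
$$E\ge\big(\sqrt{\pi/2}-o(1)\big)\sqrt{L/\rho}$$
in (P), at any width. Theorem 1 is strictly better for every $\eta\le1/4$.

## 6. Pure differential privacy

**Corollary 8.** Take $K=4$ and initialize the counters with Laplace noise of scale $2k/\varepsilon$. The sketches are ε-DP. They achieve (P) with error $O(L/\varepsilon)$ and (U) with error $O(\Lambda/\varepsilon)$. The unsigned sketch, shifted by its uniform bound, achieves (O) with error $O(\Lambda/\varepsilon)$. These orders are optimal in the sense of §4, for bounded ε.

*Proof.* The $\ell_1$-sensitivity is at most $2k$, so the Laplace mechanism gives ε-DP. We have $D(z)\le\|z\|_1/m=4Y/\varepsilon$, where $Y$ is a sum of $4t$ independent standard exponentials. Since $\mathbb Ee^{Y/2}=2^{4t}$, for $\lambda\ge t$,
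$$\Pr[D(z)>32\lambda/\varepsilon]\le2^{4t}e^{-4\lambda}\le e^{-\lambda}.$$
The proofs of Theorem 1(b)–(d) now apply with $B(\lambda)=32\lambda/\varepsilon$. Parts (b) and (c) give (O) after the shift.

For the lower bounds, replace Lemma 5 by group privacy in the proof of Theorem 6. This gives $1-\beta\le e^{\varepsilon d}\beta$ in part (a) and $1-2\beta\le e^{\varepsilon d}\beta/n$ in part (b). With $n$ as in §4, these force $E=\Omega(L/\varepsilon)$ and $E=\Omega(\Lambda/\varepsilon)$. The reduction from (U) to (O) is unchanged. ∎

## 7. Scope

As in [1], privacy covers one release of the table. In (U), the reference $\tilde f$ is our own noise-free estimator, which has the classical accuracy guarantee by Theorem 1(c).

The leading constants for (P) and (O) are optimal under add/remove privacy. Approaching them within $1+\eta$ costs a factor $O(\eta^{-2}\log(1/\eta))$ in space and time. Under replacement, the unsigned sketch is within $\sqrt2(1+\eta)$ of these lower bounds. For (U), the order is optimal, but the exact constant remains open.

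## References

1. F. Zhao, D. Qiao, R. Redberg, D. Agrawal, A. El Abbadi, Y.-X. Wang. Differentially private linear sketches: efficient implementations and applications. NeurIPS 2022.
2. R. Pagh, M. Thorup. Improved utility analysis of private CountSketch. NeurIPS 2022.
3. P. Kacham, R. Pagh, M. Thorup, D. Woodruff. Pseudorandom hashing for space-bounded computation with applications in streaming. FOCS 2023.
4. C. Lebeda, J. Tětek. Better differentially private approximate histograms and heavy hitters using the Misra–Gries sketch. PODS 2023.
5. G. Lugosi, S. Mendelson. Robust multivariate mean estimation: the optimality of trimmed mean. Annals of Statistics, 2021.
6. M. Bun, T. Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. TCC 2016.
7. M. Hardt, K. Talwar. On the geometry of differential privacy. STOC 2010.
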